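\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath}

\def\A{\mathcal{A}} \def\EE{\mathcal{E}} \def\F{\mathcal{F}} \def\T{\mathcal{T}}
\def\R{\mathbb{R}} \def\Z{\mathbb{Z}} \def\un{\mathbf{1}}
\def\bxx{\mathbf{x}} \def\eps{\varepsilon}
\def\lin#1{\langle #1\rangle}
\def\rdy{\mathsf{ready}} \def\snd{\mathsf{send}}
\def\src{\mathsf{source}} \def\snk{\mathsf{sink}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][]%
{\noindent{\bf Proof{}#1:}\par\nobreak}{\nopagebreak\hspace*{\fill} $\square$\vspace*{1.4ex}\par}

\begin{document}
\title{Classification of solvable neighbor-dependent substitution processes}
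\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\'erard, Gou\'er\'e and Piau found a class of neighbor-dependent nucleotide
substitution processes, the R/Y + YpR models, whose evolution equations close and
whose distant sites are independent. We characterize all such classes. For any
alphabet, any matrix of positive simple rates and any finite list of substitutions
triggered by words, these properties hold for all values of the additional rates if
and only if an explicit graph on the letters has no cycle with nonzero shift.
Otherwise they fail for almost all values. We obtain the optimal bound on the range
of dependence. For YpR substitutions added to an arbitrary positive matrix, we settle
every value of the rates and find solvable models outside the R/Y class. For general
alphabets, we prove that the solvability of an individual model is undecidable.
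\end{abstract}

\section*{Introduction}

The rate at which a nucleotide is replaced may depend strongly on the nucleotides
next to it. The standard example is the decay of $CG$ into $TG$ or $CA$ in
vertebrates. We recall the vocabulary used to describe such effects.

\begin{definition}
In the nucleotide alphabet $\{A,T,C,G\}$, the set of purines is $R:=\{A,G\}$ and the
set of pyrimidines is $Y:=\{C,T\}$. A YpR substitution replaces a dinucleotide of
$Y\times R$ by another one by changing a single letter. There are eight of these,
among which the two CpG substitutions $CG\to TG$ and $CG\to CA$.
\end{definition}

Once such substitutions are allowed, the evolution equation of a word involves longer
words. Duret and Galtier~\cite{dg} and Arndt, Burge and Hwa~\cite{abh} truncated the
resulting hierarchy by approximations. B\'erard, Gou\'er\'e and Piau~\cite{bgp}
discovered that no approximation is needed when YpR substitutions are added to a
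matrix $Q$ of simple rates which is R/Y, that is, such that
\begin{equation}\label{e.ry}
Q(C,y)=Q(T,y)\quad(y\in R),\qquad Q(A,x)=Q(G,x)\quad(x\in Y).
\end{equation}
The evolution of an interval then involves only one more site on each side, sites at
distance at least three are independent, and the equilibrium frequencies solve finite
linear systems. At the end of their section~2, these authors express the suspicion
that models outside this class cannot be solved.

The class, also called RN95 + YpR, has since been used for phylogenetic inference by
Falconnet~\cite{fal} and by B\'erard and Gu\'eguen~\cite{bg}. B\'erard and
Piau~\cite{bp} proved ergodicity and decay of correlations for small perturbations of
it, and Falconnet, Gantert and Saada~\cite{fgs} studied its ergodicity under an
additional cut-and-paste mechanism. Conditions for the closure of evolution equations
have also been given in other settings, see Sch\"utz~\cite{sch} for reaction-diffusion
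systems and Feret, Henzinger, Koeppl and Petrov~\cite{fhkp} for rule-based models of
chemistry. To our knowledge, however, no converse to the results of~\cite{bgp} is
available, even for the two CpG substitutions.

In this paper we replace~(\ref{e.ry}) by a necessary and sufficient condition, valid
for every alphabet and for contexts of any length. We also determine exactly which
YpR models are solvable. It turns out that~(\ref{e.ry}) is necessary when the eight
YpR rates are generic, but that for CpG substitutions the R/Y matrices form only one
of four solvable families of equal dimension. Finally, we show that a criterion which
covers every alphabet and every individual value of the rates cannot be effective.
Undecidability is known for other questions about cellular automata, such as
nilpotency (Kari~\cite{kari}) and, in dimension at least two, the existence of a
stationary Bernoulli measure for a probabilistic automaton with positive rates
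(Marcovici and Taati~\cite{mt}).

\section{Description of the models}

\subsection{Rules}

Let $\A$ be an alphabet with $q\ge2$ letters and let $V:=\R^{\A}$. We write $\un_y$
for the indicator function of a letter or set $y$, and $\lin{\cdots}$ for a linear
span. Throughout, $Q$ is a rate matrix on $\A$ with positive off-diagonal entries and
zero row sums. It acts on $V$.

\begin{definition}[Rules]
A rule $e$ consists of a finite set $J_e\subset\Z$ containing $0$, a word
$\omega_e:J_e\to\A$, and a letter $\zeta_e\ne\omega_e(0)$. It applies to the sequence
$\bxx=(x_i)_{i\in\Z}$ at site $i$ if $x_{i+j}=\omega_e(j)$ for every $j$ in $J_e$. Its
effect is to replace $x_i$ by $\zeta_e$.
\end{definition}

Fix a finite set $\EE$ of rules, and $\rho\ge1$ such that every $J_e$ lies in
$[-\rho,\rho]$. Each rule is given a real rate $r_e$. The total rate $c_i(\bxx,y)$ of
the substitution of $x_i$ by $y\ne x_i$ is $Q(x_i,y)$ plus the rates of the rules
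which apply at $i$ and produce $y$. We always assume that these total rates are
positive, as in condition (ND) of~\cite{bgp}. This defines an open set of
\emph{admissible} vectors $(r_e)$, which contains all the nonnegative ones. A
\emph{class} is a pair $(Q,\EE)$, and a \emph{model} is a class together with
admissible rates. Every translation invariant single-site dynamics with positive rates
of finite range is a model in this sense.

Let $\F$ be the space of functions on $\A^\Z$ which depend on finitely many sites, and
$\F_I$ the subspace of those which depend only on sites in $I$. We abbreviate
$\F_{(-\infty,a]}$ as $\F_{\le a}$, and likewise for $\F_{\ge a}$. The generator acts
on $\F$ by
$$
Lf(\bxx):=\sum_i\sum_{y\ne x_i}c_i(\bxx,y)\,\big(f(\bxx^{i,y})-f(\bxx)\big),
$$
where $\bxx^{i,y}$ is $\bxx$ with $x_i$ replaced by $y$. It defines a Feller process
$(X(t))_{t\ge0}$ with semigroup $(P_t)$, see Liggett~\cite[chapter~I]{lig}.

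\subsection{Solvability}

\begin{definition}\label{d.solv}
A model is \emph{solvable} if, for every $f$ in $\F$, the functions $L^nf$, $n\ge0$,
span a finite-dimensional space. Its \emph{margin} is the least $m\ge0$, possibly
infinite, such that $L^n\F_{[a,b]}\subset\F_{[a-m,b+m]}$ for all $a\le b$ and $n\ge0$.
Its dynamics is \emph{$k$-dependent} if, for every deterministic initial sequence, the
trajectories $(X_i(\cdot))_{i\le0}$ and $(X_i(\cdot))_{i\ge k+1}$ are independent. It is
\emph{finitely dependent} if this holds for some $k$.
\end{definition}

Thus a model is solvable when the probability of each word belongs to a finite closed
system of linear differential equations, valid for all initial conditions.
Theorem~2 of~\cite{bgp} implies that R/Y + YpR models have margin at most $1$ and
$2$-dependent dynamics.

\subsection{The graph of a class}

For $\varphi$ in $V$, let $d_e\varphi:=\varphi(\zeta_e)-\varphi(\omega_e(0))$.

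\begin{definition}[Graph of a class]\label{d.graph}
The letter $y$ \emph{feels} the rule $e$ if $d_eQ^n\un_y\ne0$, that is,
$Q^n(\zeta_e,y)\ne Q^n(\omega_e(0),y)$, for some $n\ge0$. The graph of $(Q,\EE)$ has
vertex set $\A$. Whenever $y$ feels $e$ and $j\in J_e$, it has an arrow from $y$ to
$\omega_e(j)$, with \emph{shift} $j$. The shift of a directed path is the sum of the
shifts of its arrows. The class is \emph{balanced} if every closed directed path has
shift $0$.
\end{definition}

The letters $\omega_e(0)$ and $\zeta_e$ always feel $e$. By the Cayley--Hamilton
theorem on $V/\lin1$, it is enough to test $n\le q-2$. Hence balance is a finite
condition, and it does not involve the rates $r_e$.

\subsection{YpR models}\label{ss.ypr}

A \emph{YpR model} is a model on $\{A,T,C,G\}$ whose rules are the eight YpR
substitutions, some of the rates being possibly zero or negative. We do not
assume~(\ref{e.ry}). For $x\in Y$ and $y\in R$, let
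$$
\begin{array}{ll}
\beta(C,y):=r_{Cy\to Ty},\qquad&\beta(T,y):=-r_{Ty\to Cy},\\
\alpha(x,G):=r_{xG\to xA},&\alpha(x,A):=-r_{xA\to xG},
\end{array}
$$
and let $\alpha$ and $\beta$ vanish outside $Y\times R$. For $\varphi$ in $V$, set
$$
d\varphi:=\varphi(T)-\varphi(C),\qquad d'\varphi:=\varphi(A)-\varphi(G),\qquad
Q^x\varphi:=Q\varphi+(d'\varphi)\,\alpha(x,\cdot).
$$
If a subscript $i$ means that an operator acts on the variable $x_i$, then
\begin{equation}\label{e.L}
L=\sum_i\big(Q_i+\beta(x_i,x_{i+1})\,d_i+\alpha(x_{i-1},x_i)\,d'_i\big).
\end{equation}
Let $V_R$ and $V_Y$ be the spaces of functions supported by $R$ and by $Y$.

\begin{definition}[Condition (S)]\label{d.S}
A YpR model satisfies (S) if one of the following holds.
\begin{itemize}
\item[(S1)] $\beta=0$.
\item[(S2)] $Q(C,y)=Q(T,y)$ for both purines $y$.
\item[(S3)] $\beta=w\otimes u$ with $w\in V_Y$ and $u\in\{\un_A,\un_G,\un_R\}$, and
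$Q^xu\in\lin{1,u}$ for every letter $x$.
\item[(S4)] $\beta=w\otimes u$ with nonzero $w\in V_Y$ and $u\in V_R$, there exist
$c\in\R$ and $\nu\in V_Y$ such that
\begin{equation}\label{e.S4}
Q^xu+(dw)\,u^2=c+\nu(x)\,u\quad(x\in Y),\qquad \un_Y\,Qw+\nu w\in\lin w,
\end{equation}
and either $\un_R\,Qw=0$, or else $Qu\in\lin u$ and $\un_Y\,Q\varphi\in\lin w$ for
every $\varphi$ in $V_R$.
\end{itemize}
\end{definition}

Reversing the order of the sites and exchanging $A\leftrightarrow T$,
$C\leftrightarrow G$ turns a YpR model into another one, its \emph{reverse complement}.

\section{Description of the results}

Our first result characterizes the classes which behave like R/Y + YpR.

\begin{theorem}[Classes]\label{t.class}
Fix a class $(Q,\EE)$.
\\
{\bf(1)} If it is balanced, then for all admissible rates the model is solvable, its
margin is at most $(q-2)\rho$, and its dynamics is $2(q-2)\rho$-dependent. The process
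is ergodic, and the equilibrium frequency of each word is a rational function of the
rates, given by a finite linear system.
\\
{\bf(2)} If it is not balanced, then for all admissible rates outside a countable
union of proper algebraic subsets of $\R^\EE$, the model is not solvable and its
dynamics is not finitely dependent.
\\
{\bf(3)} Both bounds in (1) are attained, for every $q\ge3$ and $\rho\ge1$.
\end{theorem}

Here are some examples on the nucleotide alphabet.
\begin{itemize}
\item Take the eight YpR rules. A purine which feels a rule $C\to T$ carries a loop
with shift $1$, and a pyrimidine which feels a rule $G\to A$ carries a loop with shift
$-1$. There is no such letter exactly when~(\ref{e.ry}) holds. The arrows then have
shift $1$ from $Y$ to $R$, shift $-1$ from $R$ to $Y$, and shift $0$ otherwise. Hence
this class is balanced if and only if $Q$ is R/Y.
\item Let $Q$ be R/Y. Any set of rules $C\to T$ and $T\to C$ whose contexts consist of
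purines, on either side and at any distance, is balanced, since no arrow leaves $R$.
\item Let $Q(x,y)$ depend only on $y$ for $x\neq y$. The CpG substitutions together
with $CG\to AG$ and $CG\to CT$ form a balanced class. Adding $CG\to GG$ creates a loop
with shift $1$ at $G$.
\end{itemize}

For YpR models, we describe the exceptional set of theorem~\ref{t.class} completely.

\begin{theorem}[YpR models]\label{t.ypr}
For every YpR model, the following assertions are equivalent.
\begin{itemize}
\item[(i)] The model is solvable.
\item[(ii)] Its dynamics is finitely dependent.
\item[(iii)] Its margin is at most $1$.
\item[(iv)] The model and its reverse complement both satisfy condition (S).
\end{itemize}
In this case the dynamics is $4$-dependent and the equilibrium is $2$-dependent.
\end{theorem}

Thus one additional site on each side is enough to close the equations of a YpR model,
or else no finite number of sites is. In the case of main biological interest, the
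answer is short.

\begin{corollary}[CpG models]\label{c.cpg}
Add to $Q$ the substitutions $CG\to TG$ and $CG\to CA$, with nonzero admissible rates
$r_1$ and $r_2$. The model is solvable if and only if
\begin{align*}
Q(C,G)&=Q(T,G),&\big(Q(C,A)-Q(T,A)\big)\big(Q(A,G)-Q(C,G)\big)&=0,\\
Q(G,C)&=Q(A,C),&\big(Q(G,T)-Q(A,T)\big)\big(Q(T,C)-Q(G,C)\big)&=0.
\end{align*}
In this case, the pathwise statements of~\cite[theorems 2 and 3]{bgp} hold as well.
That is, one can build the process from i.i.d.\ marked Poisson processes
$(\xi_i)_{i\in\Z}$ so that $X_i(t)$ is a function of the letters at time $s\le t$ and of
the marks in $(s,t]$ at the sites $i-1$, $i$, $i+1$. At equilibrium, $X_i$ is a function
of $(\xi_{i-1},\xi_i,\xi_{i+1})$.
\end{corollary}

These equations define four families of matrices of dimension $8$, one of which is
R/Y. For instance, assume only that the three simple rates into $C$ equal $c$ and that
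the three simple rates into $G$ equal $g$. With $s_C:=c-Q(C,C)$ and $s_G:=g-Q(G,G)$,
the equilibrium frequency of $CG$ is
\begin{equation}\label{e.cg}
F(CG)=\frac{c\,g\,(s_C+s_G)}{s_Cs_G\,(s_C+s_G+r_1+r_2)+g\,s_G\,r_1+c\,s_C\,r_2}.
\end{equation}

One would like a statement as precise as theorem~\ref{t.ypr} in the generality of
theorem~\ref{t.class}. Our last result rules this out.

\begin{theorem}[Individual models]\label{t.und}
Consider the models with rational rates whose rules involve two adjacent sites, the
alphabet being part of the data. Each of the following properties is undecidable:
solvability, finiteness of the margin, finite dependence of the dynamics, existence of
a finitely dependent stationary distribution. Furthermore, no computable function of
$q$ bounds the margin of those models whose margin is finite.
\end{theorem}

We mention what is not proved here. The negative parts of theorems~\ref{t.class}
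and~\ref{t.ypr} concern the dynamics. They do not exclude that the equilibrium of some
non solvable model has a closed form. On four letters, we do not list the exceptional
rates for rules other than YpR ones.

\section{Description of the paper}

Part~A proves theorem~\ref{t.class}. Section~\ref{s.bar} relates the notions of
definition~\ref{d.solv}, and sections~\ref{s.bal} and~\ref{s.unbal} treat balanced and
unbalanced classes. Part~B deals with YpR models. Sections~\ref{s.suf} and~\ref{s.nec}
prove theorem~\ref{t.ypr}, and section~\ref{s.cpg} proves corollary~\ref{c.cpg}.
Part~C proves theorem~\ref{t.und} by a reduction from the domino problem. Parts~B
and~C use only section~\ref{s.bar} of part~A.

\section*{Part A Classes of models}

\section{Barriers and independence}\label{s.bar}

\subsection{Statements}

The first proposition adapts the passage to a discrete circle used in~\cite{bgp}.

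\begin{prop}\label{p.erg}
A model with margin at most $m$ is solvable and ergodic. Its equilibrium is
$2m$-dependent. The frequency of a word of length $n$ is the same as for the
irreducible chain with the same rates on a circle of $n+2m+2\rho$ sites.
\end{prop}

\begin{definition}[Barriers]
A right barrier of width $m$ is a linear space $H$ such that
$\F_{\le0}\subset H\subset\F_{\le m}$, which is stable under $L$ and under
multiplication by $\F_{\le0}$. Left barriers are defined symmetrically.
\end{definition}

\begin{prop}\label{p.bar}
If a model has a right barrier and a left barrier of width $m$, its margin is at most
$m$ and its dynamics is $2m$-dependent.
\end{prop}

For the converse direction, let $\Gamma(f,g):=L(fg)-f\,Lg-g\,Lf$, so that
$$
\Gamma(f,g)(\bxx)=\sum_i\sum_{y\neq x_i}c_i(\bxx,y)
\big(f(\bxx^{i,y})-f(\bxx)\big)\big(g(\bxx^{i,y})-g(\bxx)\big).
$$

\begin{prop}\label{p.conv}
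If the dynamics is $k$-dependent, then $\Gamma(L^af,L^bg)=0$ for all $f\in\F_{\le0}$,
$g\in\F_{\ge k+1}$ and $a,b\ge0$. Furthermore, the margin is at most $k$.
\end{prop}

\subsection{Proofs}

\begin{proof}[\ of proposition~\ref{p.erg}]
Let $f\in\F_{[1,n]}$. Its iterates lie in the finite-dimensional space
$\F_{[1-m,n+m]}$. Hence the model is solvable and $P_tf=\sum_at^aL^af/a!$. On this
space, $L$ coincides with the generator on the circle. Thus $P_tf$ converges uniformly
to the stationary mean of $f$ on the circle, which gives the ergodicity and the last
assertion.

If no site is involved both in an iterate of $f$ and in an iterate of $g$, then
$L^n(fg)=\sum_a\binom na L^af\,L^{n-a}g$, hence
\begin{equation}\label{e.fact}
P_t(fg)=P_tf\,P_tg.
\end{equation}
This applies to $f\in\F_{\le0}$ and $g\in\F_{\ge2m+1}$. It remains to let $t\to\infty$.
\end{proof}

\begin{proof}[\ of proposition~\ref{p.bar}]
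The bound on the margin follows from translation invariance. Let $H$ be the right
barrier, and let $H'$ be the left one, translated so that
$\F_{\ge2m+1}\subset H'\subset\F_{\ge m+1}$. By solvability, both spaces are stable
under $P_t$, and~(\ref{e.fact}) holds on $H\times H'$. For $f_a\in\F_{\le0}$,
$g_a\in\F_{\ge2m+1}$ and $t_1<\dots<t_n$, the expectation of
$\prod_a(f_ag_a)(X(t_a))$ is
$$
P_{t_1}\big(f_1g_1\,P_{t_2-t_1}(f_2g_2\cdots P_{t_n-t_{n-1}}(f_ng_n)\cdots)\big).
$$
Apply~(\ref{e.fact}) repeatedly, starting from the inside. This expression factors into
the same expression for the $f_a$ alone, which is in $H$, times the same expression for
the $g_a$ alone, which is in $H'$.
\end{proof}

\begin{proof}[\ of proposition~\ref{p.conv}]
Compute the expectation of $f(X(\eps+s))\,g(X(\eps+t))$ using independence, first
directly and then after conditioning on $X(\eps)$. This yields
$$
P_{\eps+s}f\,P_{\eps+t}g=P_\eps(P_sf\,P_tg).
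$$
Since $L\F\subset\F$, we may differentiate $a$ times at $s=0$ and $b$ times at $t=0$,
and then once at $\eps=0$. We get $\Gamma(L^af,L^bg)=0$. Choose $b=0$ and
$g=\un_y(x_i)$ with $i>k$. Since $c_i(\bxx,y)>0$, one has
$L^af(\bxx^{i,y})=L^af(\bxx)$. Hence $L^af\in\F_{\le k}$. The other side is symmetric.
\end{proof}

\section{Balanced classes}\label{s.bal}

Write $L=\sum_iQ_i+\sum_{e,i}r_e\Lambda_{e,i}$, where $\Lambda_{e,i}$ is the generator of
rule $e$ at site $i$ with rate $1$. Let $f=\prod_j\varphi_j(x_j)$, with $\varphi_j=1$
for all but finitely many $j$. Then
\begin{equation}\label{e.prod}
\Lambda_{e,i}f=\Big[d_e\varphi_i\prod_{j\in J_e\setminus\{0\}}
\varphi_{i+j}(\omega_e(j))\Big]\,
\prod_{j\in J_e}\un_{\omega_e(j)}(x_{i+j})\prod_{j\notin i+J_e}\varphi_j(x_j).
\end{equation}
Up to a scalar, the rule overwrites the factors on $i+J_e$ with the letters of its
word. Both directions of theorem~\ref{t.class} rest on this fact.

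\medskip
\begin{proof}[\ of theorem~\ref{t.class}, part (1)]
Let $\phi(y)$ be the largest shift of a path starting from $y$, the empty path being
allowed. Since the class is balanced, $m:=\max\phi$ is finite. We claim that
$m\le(q-2)\rho$. Assume that $m>0$ and follow a path with shift $m$. Along it, $\phi$
goes from $m$ to $0$ and drops by at most $\rho$ at each step. Hence $\phi$ takes at
least $1+m/\rho$ values. If the first arrow comes from the rule $e$, then $\phi=m$ at
the two letters $\omega_e(0)$ and $\zeta_e$, because both feel $e$. Hence $\phi$ takes
at most $q-1$ values, and the claim follows.

Call $(y,j)$ reachable if some path ending at $y$, possibly empty, has shift at least
$j$. Let $W_j$ be spanned by $1$ and by the functions $Q^n\un_y$ such that $(y,j)$ is
reachable. Then $W_j=V$ for $j\le0$ and $W_j=\lin1$ for $j>m$. Let $H$ be spanned by
the finite products $\prod_j\varphi_j(x_j)$ with $\varphi_j\in W_j$. It is stable under
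every $Q_i$ and under multiplication by $\F_{\le0}$.

If $d_e$ vanishes on $W_i$, then $\Lambda_{e,i}$ vanishes on $H$. Otherwise, $e$ is felt
by some letter $y$ such that $(y,i)$ is reachable. Then $(\omega_e(j),i+j)$ is
reachable for each $j$ in $J_e$, and $\Lambda_{e,i}H\subset H$ by~(\ref{e.prod}). Thus
$H$ is a right barrier of width $(q-2)\rho$. A left barrier is obtained symmetrically.
Propositions~\ref{p.bar} and~\ref{p.erg} and Cramer's rule conclude the proof.
\end{proof}

\begin{proof}[\ of theorem~\ref{t.class}, part (3)]
Let $N:=q-2$ and $\A:=\{y_0,\dots,y_N,\zeta\}$, and let all the simple rates be $1$.
For $1\le k\le N$, take two rules with rate $1$. They replace $y_k$ by $\zeta$ when the
letter at offset $\rho$, respectively $-\rho$, is $y_{k-1}$. Since
$Q\un_y=1-q\un_y$, only $y_k$ and $\zeta$ feel these rules. The only closed paths
consist of loops with shift $0$, hence the class is balanced.

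Let $f:=\un_{y_N}(x_0)$ and $g:=\un_{y_N}(x_{2N\rho})$. By~(\ref{e.prod}) and induction,
$$
L^Nf-(-1)^N\prod_{k=0}^N\un_{y_{N-k}}(x_{k\rho})\in\F_{\le N\rho-1}.
$$
Hence the margin is $N\rho$. A symmetric formula holds for $L^Ng$. Consider a sequence
which reads $y_N\cdots y_1y_0y_1\cdots y_N$ at the sites $0,\rho,\dots,2N\rho$. At this
sequence, $\Gamma(L^Nf,L^Ng)$ is the total rate of substitution at site $N\rho$, which
is positive. By proposition~\ref{p.conv}, the dynamics is not $(2N\rho-1)$-dependent.
\end{proof}

\section{Unbalanced classes}\label{s.unbal}

By symmetry, we assume that some closed path has positive shift. Following it
repeatedly produces terms of $L^nf$ which involve remote sites, but such terms might
cancel. We avoid this by selecting a fastest cycle and switching off all the other
rules. The use of a potential to single out a cycle of maximal mean is classical in
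max-plus algebra, see~\cite{bcoq}.

\begin{lemma}[A fastest cycle]\label{l.cycle}
There exist distinct rules $(e_k)_{k\in\Z/p\Z}$, offsets $j_k\in J_{e_k}$, real numbers
$h(e_k)$ and $v>0$, with the following properties. The letter $\omega_{e_k}(j_k)$ feels
$e_{k+1}$. Whenever $j\in J_{e_k}$ and $\omega_{e_k}(j)$ feels $e_l$,
$$
j\le v+h(e_l)-h(e_k),
$$
with equality if and only if $l=k+1$ and $j=j_k$.
\end{lemma}

\begin{proof}[\ of lemma~\ref{l.cycle}]
Draw an arrow with shift $j$ from the rule $e$ to the rule $e'$ whenever $j\in J_e$ and
$\omega_e(j)$ feels $e'$. A closed path in the graph of the class yields a closed path
in this new graph, with the same shift. Since closed paths decompose into simple
cycles, their mean shift per arrow has a maximum $v>0$. Choose a closed path with mean
$v$ and with the least possible number $p$ of arrows. It is a simple cycle. Call its
vertices $e_k$ and its shifts $j_k$, and choose $h$ such that
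$h(e_{k+1})-h(e_k)=j_k-v$.

Consider an arrow from $e_k$ to $e_l$ with shift $j$. Close it by following the cycle
from $e_l$ to $e_k$, which takes $n\le p-1$ steps. The resulting shift is
$j+nv+h(e_k)-h(e_l)$, and it is at most $(n+1)v$. This is the desired inequality. In
case of equality, the minimality of $p$ gives $n=p-1$. Hence $l=k+1$, and then $j=j_k$.
\end{proof}

\begin{proof}[\ of theorem~\ref{t.class}, part (2)]
Number the cycle so that $e_0$ maximizes $h(e)+\max J_e$, and normalize $h(e_0)=0$. Let
$m_0:=\max J_{e_0}$, and let $f$ be the indicator function of
$\{x_{j_0}=\omega_{e_0}(j_0)\}$. The operator $L$ makes sense for all real rates, and
$L^nf$ is polynomial in the rates. Hence, for every integer $K$,
$$
Z_K:=\{(r_e)\in\R^\EE\,;\ L^nf\in\F_{\le K}\ \mbox{for every}\ n\}
$$
is an algebraic set. The rates of a solvable model belong to some $Z_K$. By
propositions~\ref{p.conv} and~\ref{p.erg}, finite dependence of the dynamics implies
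solvability. It is therefore enough to show that $Z_K\ne\R^\EE$.

Give the rate $r$ to the rules of the cycle and the rate $0$ to the others. Let
$\Lambda:=\sum_{k,i}\Lambda_{e_k,i}$, and let $S_s$ apply $\mathrm e^{sQ}$ to every
variable. Choose a positive multiple $N$ of $p$ such that the integer $i_*:=Nv+m_0$
exceeds $K$. The coefficient of $r^N$ in $L^nf$ is the $n$th derivative at $0$ of
$$
G(t):=\int_{s_k\ge0,\ s_0+\dots+s_N=t}
S_{s_N}\Lambda S_{s_{N-1}}\cdots\Lambda S_{s_0}f\ \mathrm ds_0\cdots\mathrm ds_{N-1}.
$$
This is an entire function with values in a finite-dimensional subspace of $\F$. Thus
it suffices to show that $G(t)$ depends on $x_{i_*}$ for small $t>0$.

Expand the integrand as a sum over the sequences $(\eps_k,i_k)_{1\le k\le N}$ of the
rules and sites which are successively applied. Set $(\eps_0,i_0):=(e_0,0)$, and regard
the letter in $f$ as written at step $0$. By~(\ref{e.prod}), each term is at each stage
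a scalar multiple of a product. Its factor at a given site is either $1$ or
$\mathrm e^{sQ}\un_y$, where $y$ is the last letter written there. Hence a term
vanishes unless, for each $k\ge1$, there exists $k'<k$ such that
$$
i_k-i_{k'}\in J_{\eps_{k'}}\quad\mbox{and}\quad
\omega_{\eps_{k'}}(i_k-i_{k'})\ \mbox{feels}\ \eps_k.
$$
For such a term, lemma~\ref{l.cycle} gives by induction
$$
i_k\le(k'+1)v+h(\eps_k)\le kv+h(\eps_k).
$$
Since $v>0$, the equality $i_k=kv+h(\eps_k)$ forces $k'=k-1$, equality at step $k-1$,
and equality in the lemma. Thus it forces the first $k$ steps to follow the cycle. By
the choice of $e_0$, step $k$ writes only at sites up to
$i_k+\max J_{\eps_k}\le kv+m_0$. Consequently a single term involves the site $i_*$,
namely the one with $\eps_k=e_k$ and $i_k=j_0+\dots+j_{k-1}$ for every $k$.

Let $y_*:=\omega_{e_0}(m_0)$. By~(\ref{e.prod}), this term equals
$$
\Pi\cdot\mathrm e^{s_NQ}(x_{i_*},y_*)\prod_{k=0}^{N-1}\delta_k(s_k),\qquad
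\delta_k(s):=d_{e_{k+1}}\mathrm e^{sQ}\un_{\omega_{e_k}(j_k)}.
$$
Here $\Pi$ is a product of entries of matrices $\mathrm e^{sQ}$. It does not depend on
$x_{i_*}$, and it is positive when every $s_k$ is positive. Each $\delta_k$ is analytic
and not identically zero, hence has a constant nonzero sign on some interval $(0,t_0)$.
Fix $y\ne y_*$. Decreasing $t_0$ if necessary,
$\mathrm e^{sQ}(y_*,y_*)>\mathrm e^{sQ}(y,y_*)$ on this interval. For $0<t<t_0$, the
difference between the values of $G(t)$ at $x_{i_*}=y_*$ and at $x_{i_*}=y$ is thus the
integral of a function with a constant nonzero sign, and it does not vanish.
\end{proof}

\section*{Part B YpR models}

We use the notations of section~\ref{ss.ypr}. For $h$ in $\F_{\le j-1}$ and $\varphi$ in
$V$, we write $h\otimes\varphi$ for the function $h\,\varphi(x_j)$, the value of $j$
being clear from the context.

\section{Sufficiency of condition (S)}\label{s.suf}

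\begin{prop}\label{p.suf}
Under (S), there exists an $L$-stable space $H$ such that
$\F_{\le0}\subset H\subset\F_{\le1}$, which is stable under multiplication by
$\F_{\le-1}$.
\end{prop}

\begin{proof}[\ of proposition~\ref{p.suf}]
In cases (S1), (S2) and (S3), take $H:=\F_{\le0}\otimes W$, where $W$ is respectively
$\lin1$, $\lin1+V_R$ and $\lin{1,u}$. Each time, $d$ vanishes on $W$, and $W$ is stable
under every $Q^x$ and under multiplication by every $\beta(x,\cdot)$.
By~(\ref{e.L}), $H$ is $L$-stable.

In case (S4), let $U:=\lin w$ under the first alternative and $U:=\lin w+V_R$ under the
second one. Take
$$
H:=\F_{\le0}+\F_{\le-1}\otimes U\otimes u.
$$
Then $L\F_{\le0}\subset H$ because $w\in U$. Consider $L(h\otimes\varphi\otimes u)$ with
$h\in\F_{\le-1}$ and $\varphi\in U$. The terms of~(\ref{e.L}) with $i\le-1$ leave
$\varphi$ unchanged or replace it by $u\varphi$. The term $\alpha$ at site $0$ replaces
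it by $(d'\varphi)\,\alpha(x_{-1},\cdot)$. These two functions vanish if $\varphi=w$,
and they always belong to $V_R$. Since $du=0$, the remaining terms are $h$ times
$$
Q\varphi(x_0)\,u(x_1)+(d\varphi)\,w(x_0)\,u(x_1)^2+\varphi(x_0)\,(Q^{x_0}u)(x_1).
$$
For $\varphi=w$, this is $(Qw+\nu w)\otimes u+c\,w\otimes1$, and $Qw+\nu w\in U$. Under
the second alternative and for $\varphi\in V_R$, this is
$Q\varphi\otimes u+\varphi\otimes Qu$, which belongs to $U\otimes u$.
\end{proof}

\begin{remark}
Case (S4) cannot be omitted. Let $Q(C,T)=Q(C,G)=Q(T,G)=2$ and $Q(T,A)=3$, and let the
other simple rates be $1$. Add $CG\to TG$ and $TG\to CG$ at a rate $r>0$, and
$CA\to CG$ and $TA\to TG$ at rate $1$. Then $u=\un_G$, $w=r(\un_C-\un_T)$, $Qw=-7w$,
and $Q^xu=2-5u$ for $x\in Y$. Thus (S4) holds while (S1), (S2) and (S3) fail. The
reverse complement satisfies (S2). This model is solvable, although $G$ feels the rule
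$CG\to TG$, so that the class defined by these four rules is not balanced.
\end{remark}

\section{Necessity of condition (S)}\label{s.nec}

\begin{prop}\label{p.nec}
Every solvable YpR model satisfies (S).
\end{prop}

\begin{proof}[\ of theorem~\ref{t.ypr}]
Assume (iv). Proposition~\ref{p.suf}, applied to the model and to its reverse
complement, gives (iii). The translate of $H$ by one site is a right barrier of width
$2$, and likewise on the left. Hence the dynamics is $4$-dependent and (ii) holds. By
propositions~\ref{p.conv} and~\ref{p.erg}, each of (ii) and (iii) implies (i), and
(iii) implies that the equilibrium is $2$-dependent. Finally, the reverse complement of
a solvable model is solvable, hence (i) implies (iv) by proposition~\ref{p.nec}.
\end{proof}

The rest of this section proves proposition~\ref{p.nec}. We fix a solvable model for
which (S1) and (S2) fail. Thus $\beta\ne0$, and the linear form $\ell:=dQ$ does not
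vanish on $V_R$. Choose $u\ne0$ and $z$ in $V_R$ such that $\ell u=0$ and $\ell z=1$.
Then
$$
\ker d=\lin{1,u,z},\qquad\ker d\cap\ker\ell=\lin{1,u}.
$$
Since $u^2\in V_R$ and $dQ^xu=\ell u=0$, we can write
$$
u^2=b\,u+\gamma\,z,\qquad Q^xu=c+\lambda(x)\,u+k(x)\,z,\qquad c:=Qu(C).
$$
The functions $\lambda$ and $k$ are constant on $R$, with values $\lambda_R$ and $k_R$,
and
\begin{equation}\label{e.k}
k(x)=k_R+(d'u)\,\ell(\alpha(x,\cdot)).
\end{equation}

\subsection{The last site}\label{ss.last}

Start from any $f\in\F_{\le0}$ such that $d_0f\ne0$, and let $E$ be the span of its
iterates under $L$. Since $\beta\ne0$, the function $Lf$ depends on $x_1$. Let $n\ge1$
be the last site on which some element of $E$ depends. We translate $f$ and $E$ so that
this site becomes $1$. Thus $E\subset\F_{\le1}$ and $f\in\F_{\le1-n}$. Let $f_*$ be the
iterate which precedes the first one that depends on $x_1$. Then $f_*\in\F_{\le0}$ and
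$d_0f_*\ne0$.

Let $g\in E$. Since $Lg$ does not depend on $x_2$, one has $d_1g=0$. Since $\alpha$ and
$\beta$ vanish when their second argument is in $Y$, formula~(\ref{e.L}) then gives
$0=d_1Lg=\ell_1g$. Hence
$$
g=g^0\otimes1+g^1\otimes u,\qquad g^0,g^1\in\F_{\le0}.
$$
For $g=Lf_*$, this shows that every $\beta(x,\cdot)$ is a multiple of $u$. Therefore
$$
\beta=w\otimes u\ \mbox{ with }\ 0\ne w\in V_Y,\qquad (Lf_*)^1=d_0f_*\otimes w.
$$

Define an operator on $V$ by $D\varphi:=(d\varphi)\,w$. From now on, operators on $V$,
including multiplications, act on $\F_{\le j}$ through the last variable $x_j$. Let
$L^{(j)}$ be the operator on $\F_{\le j}$ obtained from $L$ by deleting the term
$\beta(x_j,x_{j+1})\,d_j$. For $h\in\F_{\le j-1}$ and $\varphi\in V$,
\begin{equation}\label{e.rec}
L^{(j)}(h\otimes\varphi)=L^{(j-1)}h\otimes\varphi+Dh\otimes u\varphi
+h\otimes Q^{x_{j-1}}\varphi.
\end{equation}
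On $E$ one has $L=L^{(1)}$. Collecting the coefficients of $1$, $u$ and $z$, we get, for
every $g$ in $E$,
\begin{align}
(Lg)^0&=L^{(0)}g^0+c\,g^1,\label{e.g0}\\
(Lg)^1&=(L^{(0)}+\lambda)\,g^1+D(g^0+b\,g^1),\label{e.g1}\\
0&=Bg^1,\qquad\mbox{where }B:=\gamma D+k.\label{e.B}
\end{align}
If $B=0$, then $k=B1=0$ and $\gamma=0$. Thus $u$ is a multiple of an indicator
function, and (S3) holds. We assume henceforth that $B\ne0$.

\subsection{The next to last site}\label{ss.next}

Let $U\subset V$ be spanned by the functions of $x_0$ which one obtains from the $g^1$,
$g\in E$, by fixing the other variables. Then $w\in U\subset\ker B$. We claim that
\begin{equation}\label{e.U}
U\subset\lin w+V_R,\qquad\mbox{and}\qquad k_R\ne0\ \Longrightarrow\ \un_R\,Qw=0.
\end{equation}
Indeed, $B$ preserves $V_Y$ and acts on $V_R$ as the scalar $k_R$. If $k_R=0$, then $B$
is not zero on the plane $V_Y$, hence $\ker B=\lin w+V_R$. If $k_R\ne0$, then
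$U\subset V_Y$, and evaluating~(\ref{e.g1}) at $x_0\in R$ gives $\un_R\,Q\varphi=0$ for
every $\varphi$ in $U$. The simple rates being positive, $U=\lin w$. This
proves~(\ref{e.U}).

Let $\psi\varphi:=w(C)\varphi(T)-w(T)\varphi(C)$, so that $\ker\psi=\lin w+V_R$. Apply
$\psi$ to the variable $x_0$ in~(\ref{e.g1}) and use~(\ref{e.rec}). All the terms
vanish except those which come from $M:=Q+\lambda$. Hence
$$
\psi M=0\quad\mbox{on }U.
$$
In particular, $\un_Y\,Mw\in\lin w$. Since $Q(C,T)$ and $Q(T,C)$ are positive, this
forces $w(C)\ne0$ and $w(T)\ne0$. The equation $Bw=0$ now reads
\begin{equation}\label{e.kY}
k(C)=k(T)=-\gamma\,dw.
\end{equation}
Thus~(\ref{e.S4}) holds, with $\nu:=(\lambda+b\,dw)\,\un_Y$.

Let $v:=\un_R\,Qw$. If $v=0$, then (S4) holds. Assume that $v\ne0$. Then $k_R=0$
by~(\ref{e.U}), and $\gamma\ne0$ by~(\ref{e.kY}), since $B\ne0$. Suppose that $\psi Q$
vanishes on $V_R$, that is, that $\un_Y\,Q\varphi\in\lin w$ for every $\varphi$ in
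$V_R$. Since $\ell z\ne0$, one has $dw\ne0$. Since $c\,\un_Y=\un_Y\,Qu\in\lin w$, one
has $c=0$. Hence $Qu=\lambda_Ru$, and (S4) holds again.

The proof of proposition~\ref{p.nec} is therefore completed by the following lemma.

\subsection{The remaining case}

\begin{lemma}\label{l.rem}
In a solvable model, one cannot have simultaneously $v\ne0$, $k_R=0$, $\gamma\ne0$, and
$\psi Q\ne0$ on $V_R$.
\end{lemma}

\begin{proof}[\ of lemma~\ref{l.rem}]
Assume the contrary. Since $\gamma\ne0$, the numbers $0$, $u(A)$ and $u(G)$ are
distinct. Hence $\un_R\notin\lin u$ and $d'u\ne0$. With~(\ref{e.k}) and~(\ref{e.kY}),
this gives
\begin{equation}\label{e.facts}
\ell\un_Y=-\ell\un_R\ne0,\qquad\ell(\alpha(C,\cdot))=\ell(\alpha(T,\cdot)).
\end{equation}
Furthermore, $B\varphi=\gamma\,((d\varphi)\,w-(dw)\,\un_Y\varphi)$ belongs to
$V_Y\cap\ker d$. Hence the image of $B$ is $\lin{\un_Y}$.

\emph{Step 1: a constraint at site $-1$.} The forms $\psi$ and $\psi M$ are independent
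and vanish on $U$, hence $\dim U\le2$. By~(\ref{e.g1}), the restriction of
$(L^2f_*)^1$ to $\{x_0\in R\}$ is $d_0f_*\otimes v$. With~(\ref{e.U}), this shows that
$U=\lin{w,v}$. Choose $\tau\in V$ such that $d\tau=1$ and $\ell\tau=0$. For $g$ in $E$,
write
$$
g^1=h_1\otimes v+h_2\otimes w,\qquad
g^0=h_3\otimes\tau+h_4\otimes z+h_u\otimes u+h_0\otimes1,
$$
with coefficients in $\F_{\le-1}$. Let $\theta$ and $\theta'$ be linear forms on $V_R$
such that $\theta v=1$ and $\ker\theta'=\lin v$. Restrict~(\ref{e.g1}) to
$\{x_0\in R\}$ and apply $\theta'$. By~(\ref{e.rec}), we obtain
\begin{equation}\label{e.Bp}
B'h_1=0,\qquad B':=\gamma'D+k',\quad\gamma':=\theta'(uv),\quad
k'(x):=\theta'(\un_R\,Q^xv).
\end{equation}
Let $k'_R$ be the value of $k'$ on $R$. If $\gamma'=0$, then $v$ is supported by one
purine, $Qv$ is not zero at the other one, and $k'_R\ne0$. Hence
\begin{equation}\label{e.nz}
(\gamma',k'_R)\ne(0,0),
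\end{equation}
and in particular $B'\ne0$.

The operator $B'$ depends only on the rates, while everything above holds for any
initial function $f$ as in section~\ref{ss.last}. We now choose, before translation,
$f:=\varphi(x_{-1})\,\un_T(x_0)$ with $B'\varphi\ne0$. If $n=1$, then $f_*=f$, and
$g=L^2f$ has $h_1=\varphi(x_{-1})$, which contradicts~(\ref{e.Bp}). Hence $n\ge2$, and
after translation $f\in\F_{\le-1}$.

\emph{Step 2: a triangular system.} Take $g=P_tf$, and let $h_5:=Bh_u$, which belongs to
$\F_{\le-2}\otimes\un_Y$. The functions $h_j$ are analytic in $t$, and
$h_1,\dots,h_4$ vanish at $t=0$. Take the coefficients of $v$ and $w$ in~(\ref{e.g1}),
and apply $d$ and $\ell$ to~(\ref{e.g0}). By~(\ref{e.rec}),
\begin{align*}
\dot h_1&=\big(L^{(-1)}+\theta(uv)D+\sigma_1\big)h_1+h_2,\\
\dot h_2&=\big(L^{(-1)}+\sigma_2\big)h_2+h_3+\kappa\,h_1,\\
\dot h_3&=L^{(-1)}h_3+h_4+c\,(dw)\,h_2,\\
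\dot h_4&=\big(L^{(-1)}+\ell(uz)D+\sigma_4\big)h_4+h_5
+\big(\ell(u\tau)D+\ell(Q^{x_{-1}}\tau)\big)h_3+c\,(\ell w)\,h_2+c\,(\ell v)\,h_1.
\end{align*}
Here the constants $\sigma_2$ and $\kappa$ are given by
$\un_Y\,Mw+b\,(dw)\,w=\sigma_2w$ and $\un_Y\,Qv=\kappa w$, and
$$
\sigma_1(x):=\theta(\un_R\,Q^xv)+\lambda_R,\qquad\sigma_4(x):=\ell(Q^xz).
$$
Thus $\dot h_j=N_jh_j+h_{j+1}$ plus terms which are linear in $h_1,\dots,h_{j-1}$, where
$N_j$ denotes the operator in front of $h_j$.

Since $v\in U$, the function $h_1$ is not identically zero. Because the initial values
vanish, neither is $h_5$. Write
$$
h_5(t)=\frac{t^p}{p!}\,s+\frac{t^{p+1}}{(p+1)!}\,s'+O(t^{p+2}),\qquad
s=h\otimes\un_Y\ne0,\quad s'\in\F_{\le-2}\otimes\un_Y.
$$
Identifying the Taylor coefficients shows that $h_j$ has order exactly $p+5-j$. Hence
the terms in $h_1,\dots,h_{j-1}$ do not affect the first two coefficients of $h_j$, and
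$$
h_1(t)=\frac{t^{p+4}}{(p+4)!}\,s+\frac{t^{p+5}}{(p+5)!}\Big(s'+\sum_{j=1}^4N_js\Big)
+O(t^{p+6}).
$$
By~(\ref{e.Bp}), $B'$ annihilates both coefficients. The first one gives $B'\un_Y=0$,
that is, $k'=0$ on $Y$. As regards the second one, $Ds=0$ and, by~(\ref{e.rec}),
$L^{(-1)}s=L^{(-2)}h\otimes\un_Y+h\otimes Q\un_Y$. Hence
$$
B'\big(4\,Q\un_Y+(\sigma_1+\sigma_4)\,\un_Y\big)=0.
$$
Since $Q\un_Y>0$ on $R$, evaluating at a purine gives $k'_R=0$. Thus $k'=0$, and
$\gamma'\ne0$ by~(\ref{e.nz}). Therefore $4\,\ell\un_Y+d\sigma_1+d\sigma_4=0$.
By~(\ref{e.facts}), $d\sigma_4=0$ and $\ell\un_Y\ne0$. We conclude that
$d\sigma_1\ne0$.

\emph{Step 3: the contradiction.} Since $k'=0$, for every letter $x$,
\begin{equation}\label{e.v}
\un_R\,Qv+(d'v)\,\alpha(x,\cdot)=(\sigma_1(x)-\lambda_R)\,v.
\end{equation}
Subtract the cases $x=T$ and $x=C$, and apply $\ell$. By~(\ref{e.facts}),
$(d\sigma_1)(\ell v)=0$. Hence $\ell v=0$, and $v$ is a nonzero multiple of $u$.
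Now~(\ref{e.v}) with $x\in R$ shows that $\un_R\,Qu=c\,\un_R+\lambda_Ru$ belongs to
$\lin u$, hence $c=0$.

On the other hand, (\ref{e.v}) with $x=C$ then shows that $\alpha(C,\cdot)\in\lin u$.
Hence $k(C)=0$ by~(\ref{e.k}), and $dw=0$ by~(\ref{e.kY}). Thus $w$ is a multiple of
$\un_Y$, and $v=\un_R\,Qw$ has a constant sign on $R$. So does $u$, and
$c=Qu(C)\ne0$. This contradiction proves the lemma.
\end{proof}

\section{CpG models}\label{s.cpg}

\begin{proof}[\ of corollary~\ref{c.cpg} and of formula~(\ref{e.cg})]
Here $\beta=r_1\un_C\otimes\un_G$. Condition (S4) fails because $Q(T,C)>0$. Since
$Q^x\un_G-Q\un_G\in\lin{\un_G}$, condition (S3) means that $Q(A,G)=Q(C,G)=Q(T,G)$.
Hence the first line of equations says that (S2) or (S3) holds. The second line is its
reverse complement, and theorem~\ref{t.ypr} applies.

For the pathwise statement, we adapt the argument of~\cite{bgp}, which covers the R/Y
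family. In the other families, up to reverse complementation, the simple rates into $C$
are equal. We realize them by a single clock which sends every letter to $C$. If the
simple rates into $G$ are equal too, we do the same for $G$ and we set $\eta:=\un_G$.
Otherwise (S2) holds. We then use, for each purine $y$, a clock which sends both
pyrimidines to $y$, and we let $\eta$ be the map which identifies $C$ and $T$.

Each remaining substitution $x\to y$ has its own clock, which affects only the letter
$x$, with two exceptions. The substitution $C\to T$ has two clocks, with rates
$Q(C,T)+r_1$ and $Q(C,T)$, effective when the right neighbor is, respectively is not,
$G$. Likewise, $G\to A$ has two clocks, according to whether the left neighbor is $C$.

At any site, the clocks $C\to T$ do not change $\eta$, and the clocks $G\to A$ do not
change $\un_C$. Each move, once effective, transforms $\eta(x)$ through a function of
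$\eta(x)$, and $\un_C(x)$ through a function of $\un_C(x)$. Hence the triple
$$
\big(\un_C(X_{i-1}),\,X_i,\,\eta(X_{i+1})\big)
$$
evolves autonomously under the clocks of these three sites. It forgets its past as soon
as three consecutive rings send the three sites to $C$. Almost surely this has happened
before time $0$, which gives the representation at equilibrium.

Finally, in the setting of~(\ref{e.cg}), $Q\un_C=c-s_C\un_C$ and $Q\un_G=g-s_G\un_G$.
Stationarity reads
$$
s_CF(C)=c-r_1F(CG),\qquad s_GF(G)=g-r_2F(CG),
$$
$$
(s_C+s_G+r_1+r_2)\,F(CG)=c\,F(G)+g\,F(C),
$$
and~(\ref{e.cg}) follows.
\end{proof}

\section*{Part C Undecidability}

\section{From tiles to rates}\label{s.tiles}

A tile set is a finite set $\T$ with two relations, which specify when a tile may lie to
the right of another one and when it may lie above another one. Berger~\cite{ber}
proved that no algorithm decides whether a given tile set tiles $\Z^2$. By compactness,
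a tile set tiles $\Z^2$ if and only if it tiles every finite square.

We encode $\T$ in the action of $L$ on the characters of a finite group. This form of
duality goes back to Holley and Stroock~\cite{hs}. In the dual picture, each site
receives a column of tiles from the left, and sends to the right a compatible column
which is one tile shorter. A standard acknowledgement protocol makes up for the absence
of a global clock.

\subsection{Labels and moves}

The \emph{messages} are the tiles and an end mark $\#$. The \emph{states} are $0$,
$\src$, $\snk$, $\rdy(t)$ for $t\in\T\cup\{*\}$, and $\snd(t)$ for $t\in\T\cup\{\#\}$.
Identify the states with distinct vectors of a finite vector space $S$ over
$\mathbb F_2$, the state $0$ being the zero vector. Identify the messages with distinct
nonzero vectors of another such space $I$. Let
$$
\A:=S\times I\times\mathbb F_2.
$$
A \emph{labelling} $\gamma$ is a finitely supported map from $\Z$ to $\A$, and
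$|\gamma|$ is the size of its support. The three coordinates of a label $(s,p,o)$ are
its state, its inbox and its flag.

\begin{definition}[Moves]
A \emph{reading} move changes a label $(s,p,o)$ into $(s',0,o)$ and adds $1$ to the flag
of the left neighbor. It is allowed in the following cases.
\begin{itemize}
\item $s\in\{0,\snk\}$, $p\in\T$, and $s'=\rdy(*)$.
\item $s=\rdy(t)$, $p\in\T$, and $s'=\snd(t')$, where the tile $t'$ may lie to the right
of $p$ and, if $t\ne*$, above $t$.
\item $s=\rdy(*)$, $p=\#$, and $s'=0$.
\item $s=\rdy(t)$ with $t\in\T$, $p=\#$, and $s'=\snd(\#)$.
\end{itemize}
A \emph{sending} move changes a label $(s,p,0)$ into $(s',p,1)$ and adds a message $m$
to the inbox of the right neighbor. It is allowed when, for some tile $t$, the triple
$(s,m,s')$ is one of
$$
(\snd(t),t,\rdy(t)),\quad(\snd(\#),\#,0),\quad(\src,t,\src),\quad(\src,\#,0).
$$
\end{definition}

Each move is thus a quadruple $(g,g',h,\sigma)$. It replaces a label $g\ne0$ by $g'$ and
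adds $h$ to the label at offset $\sigma=\pm1$. Let $K$ be the number of these
quadruples, and let $\eps:=1/(2K)$.

\subsection{The model}

For $g\in\A$, let $\chi_g(x):=(-1)^{g\cdot x}$. The functions
$\chi_\gamma(\bxx):=\prod_i\chi_{\gamma_i}(x_i)$ form a basis of $\F$, and
$\chi_\gamma\chi_{\gamma'}=\chi_{\gamma+\gamma'}$. Define
$$
c_i(\bxx,y):=\frac1q\Big(1+\eps\sum_{(g,g',h,\sigma)}
\chi_g(y)\,\chi_{g'}(x_i)\,\chi_h(x_{i+\sigma})\Big).
$$
These rates are positive, rational and computable from $\T$. They are obtained by adding
rules on two adjacent sites to the simple rates $1/q$. Including the fictitious
substitution $y=x_i$, one has $\sum_yc_i(\bxx,y)=1$, and the orthogonality of the
characters gives
\begin{equation}\label{e.dual}
L\chi_\gamma=-|\gamma|\,\chi_\gamma+\eps\sum_{\gamma\to\gamma'}\chi_{\gamma'}.
\end{equation}
The sum runs over the moves which are allowed in $\gamma$. There are at most
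$K|\gamma|$ of them.

\begin{prop}\label{p.notile}
If $\T$ does not tile the $n\times n$ square, the model has right and left barriers of
width $2n$.
\end{prop}

\begin{prop}\label{p.tile}
There exists $f\in\F_{\{0\}}$ with the following property. If $\T$ tiles the $n\times n$
square, then some $L^kf$ depends on $x_n$, and the letters at the sites $0$ and $n$ are
dependent under every stationary distribution.
\end{prop}

\section{Proofs}

\begin{proof}[\ of proposition~\ref{p.notile}]
Consider the labellings which vanish on $(-\infty,-2]$ and whose label at $-1$ has the
form $(0,0,o)$. This set is stable under the moves, since no move is allowed from
$(0,0,o)$. By~(\ref{e.dual}), the corresponding characters span a left barrier.

For the right side, consider the labellings which one can reach from the zero labelling
by moves and by arbitrary changes of labels at sites $\le0$. The span of their
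characters contains $\F_{\le0}$, and it is stable under $L$ and under multiplication by
$\F_{\le0}$. It remains to show that these labellings vanish beyond the site $2n$.

Fix such a history, and a site $j\ge1$. This site is never in the states $\src$ or
$\snk$. The flag of $j$ and the inbox of $j+1$ change only when $j$ sends or when $j+1$
reads. By induction, either both are zero, or the flag is $1$ and the inbox contains the
last message sent by $j$. Hence $j+1$ reads the messages of $j$ in order, with no loss
or alteration.

Call \emph{column} of $j$ the list of the tiles which $j$ sends during one excursion
away from the state $0$, complete or not. Each tile of a column may lie above the
preceding one. The site $j$ sends $\#$ exactly when it completes an excursion with a
nonempty column. The site $j+1$ returns to the state $0$ only after reading $\#$, and it
does so before reading anything else. Therefore, for each nonempty column
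$t'_1,\dots,t'_k$ of $j+1$, some column of $j$ begins with tiles $t_0,t_1,\dots,t_k$
such that $t'_l$ may lie to the right of $t_l$ for $1\le l\le k$.

Suppose that the site $2n$ sends a tile. Going leftwards, we obtain for each
$1\le j\le2n$ an initial segment of length $2n-j+1$ of a column of $j$. With their tops
aligned, these segments tile a triangle which contains an $n\times n$ square. This is
excluded. Hence the site $2n$ sends no tile, and consequently no end mark. The labels
beyond it remain zero.
\end{proof}

\begin{proof}[\ of proposition~\ref{p.tile}]
Let $\gamma$ consist of the single label $(\src,0,0)$ at site $0$, and $\gamma_n$ of the
single label $(\snk,0,0)$ at site $n$. Set $f:=\chi_\gamma$. Let $t(j,l)$, for
$0\le j<n$ and $1\le l\le n$, be a tiling of the square.

Starting from $\gamma$, or from $\gamma+\gamma_n$, let the site $0$ send
$t(0,1),\dots,t(0,n),\#$. Each message is released once the preceding one has been
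processed by all the sites concerned. For $1\le j<n$, the site $j$ reads
$t(j-1,j),\dots,t(j-1,n),\#$ and sends $t(j,j+1),\dots,t(j,n),\#$. The site $n$ reads
$t(n-1,n),\#$ and sends nothing. All these moves are allowed, and they end at the zero
labelling.

In particular, one can reach from $\gamma$ a labelling $\gamma'$ which is not zero at
site $n$. Let $k$ be the least number of moves needed to reach $\gamma'$.
By~(\ref{e.dual}), the coefficient of $\chi_{\gamma'}$ in $L^kf$ is a positive multiple
of $\eps^k$. Hence $L^kf$ depends on $x_n$.

Let $\mu$ be stationary. For every labelling $\delta\ne0$, formula~(\ref{e.dual}) gives
$$
\mu(\chi_\delta)=\frac{\eps}{|\delta|}\sum_{\delta\to\delta'}\mu(\chi_{\delta'}),
$$
where the coefficients add up to at most $1/2$. Iterating, $\mu(\chi_\delta)$ is a sum
of positive weights indexed by the sequences of moves from $\delta$ to $0$. No move is
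allowed in $\gamma_n$, hence $\mu(\chi_{\gamma_n})=0$. On the other hand,
$\mu(\chi_\gamma\chi_{\gamma_n})>0$ by the above. Thus the sites $0$ and $n$ are
dependent under $\mu$.
\end{proof}

\begin{proof}[\ of theorem~\ref{t.und}]
If $\T$ does not tile $\Z^2$, the model has the four properties, by
propositions~\ref{p.notile}, \ref{p.bar} and~\ref{p.erg}. If $\T$ tiles $\Z^2$, it has
none of them, by propositions~\ref{p.tile}, \ref{p.conv} and~\ref{p.erg}. By Berger's
theorem, each property is undecidable.

Suppose that a computable integer $m(q)$ bounds the finite margins. If $\T$ tiles the
square of side $m(q)+1$, the margin exceeds $m(q)$ by proposition~\ref{p.tile}. It is
then infinite, and $\T$ tiles $\Z^2$. Testing this single square would thus decide
whether $\T$ tiles $\Z^2$, which is impossible.
\end{proof}

\section{Index of notations}

\paragraph{General models}
\begin{description}
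\item $Q$ : simple rates; $q$ : number of letters; $V=\R^\A$
\item $J_e$, $\omega_e$, $\zeta_e$, $r_e$ : offsets, word, new letter and rate of the
rule $e$; $\rho$ : bound on the offsets
\item $\F_I$ : local functions of the sites in $I$; $L$, $P_t$ : generator and semigroup
\end{description}
\paragraph{YpR models}
\begin{description}
\item $\beta$, $\alpha$ : signed rates triggered by the right and by the left neighbor
\item $d\varphi=\varphi(T)-\varphi(C)$, $d'\varphi=\varphi(A)-\varphi(G)$, $\ell=dQ$
\item $Q^x$ : simple rates plus the rates triggered by a left neighbor $x$
\end{description}

\end{document}
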